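\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\noindent{\sc Proof.}\ }{\hfill\rule{2mm}{3mm}\bigskip}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\AAA}{\mathcal A}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Bounded Harmonic Forms as Limits\\[2pt] of $L^2$ Harmonic Forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Elworthy, Li and Rosenberg \cite{elr} showed that a bounded harmonic $q$-form on a complete manifold forces the existence of an $L^2$ harmonic $q$-form, provided the Weitzenb\"ock curvature is positive, in a stochastic sense, in degrees $q\pm1$. We prove that the bounded form is itself a limit of $L^2$ harmonic forms, under a weaker curvature condition imposed only at infinity. On a regular cover of a compact manifold we dispense with curvature: a Liouville property is enough, and it gives an expansion of every bounded harmonic form in exponentially decaying ones. It also leads to equalities between Betti numbers and $L^2$ Betti numbers.

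To be precise, let $(X^n,g)$ be complete and connected, with measure $\mu=e^{2h}\,{\rm dvol}$ for a smooth function $h$, possibly zero. Let $\delta$ be the adjoint of $d$ for $\mu$, and write $\Delta=(d+\delta)^2=\nabla^*\nabla+\RR^p$ on $p$-forms. We call a form {\it harmonic} if it is closed and coclosed. For bounded forms this is stronger than $\Delta\psi=0$. Let $V_p$ be the lowest eigenvalue of $\RR^p$, let $x_t$ be the diffusion generated by $-\frac12\Delta$, with lifetime $\zeta$, and set
\[
G_p(x)=\int_0^\infty \mathbb E_x\Big[e^{-\frac12\int_0^tV_p(x_s)ds};\ t<\zeta\Big]\,dt .
\]
Theorem 2.1 of \cite{elr} assumes that $2\le q\le n-2$, that $\zeta=\infty$, that $\RR^{q\pm1}$ are bounded below, and that $G_{q\pm1}$ are locally bounded. It concludes that $X$ has a nonzero $L^2$ harmonic $q$-form if it has a nonzero bounded one.

That theorem extends to forms Li's version \cite{li} of Myers' theorem, and rests on an argument of Bakry \cite{bakry}. We know of no later strengthening of it. Among related results, Masamune \cite{masamune} studies the conservation of harmonic forms under the heat flow, and Bei \cite{bei} combines spectral nonnegativity of the $\RR^p$ in all degrees with the $L^2$ index theorem \cite{atiyah}. In degree zero there is a well known statement without curvature: every infinite finitely generated group carries a nonconstant Lipschitz solution of $\Delta u=0$ (see \cite{kleiner,shalom-tao}). Our main result generalizes the Riemannian form of this statement and contains the theorem of \cite{elr} for regular covers.

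In \S2 we treat arbitrary complete manifolds. We drop non-explosion and the lower bounds, and show that every harmonic $q$-form of at most linear growth is a locally uniform limit of $L^2$ harmonic forms. For bounded forms the same holds if $\RR^{q\pm1}\ge k(r)>0$ outside a compact set, where $r$ is the distance from a point and $\int^\infty k=\infty$ (Theorem \ref{complete}, Corollary \ref{ambrose}). This is an analogue for forms of Ambrose's theorem \cite{ambrose}, and for weighted manifolds the condition on $k$ is sharp.

In \S3, $X$ is a regular cover of a compact manifold $M$, with any lifted metric and weight. The main result (Theorem \ref{main}) says that in each degree $q$ at least one of the following holds:
\begin{itemize}
\item there are finitely many harmonic $q$-forms $\theta_i$, with $e^{\eps r}|\theta_i|$ bounded and integrable, such that every bounded harmonic $q$-form is a series in the translates of the $\theta_i$;
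\item there is a $q$-form $u$ with $\Delta u=0$ for which $(d+\delta)u$ is bounded and nonzero.
\end{itemize}
The hypotheses of \cite{elr} exclude the second case. We give manifolds on which it is excluded for every metric, although no metric satisfies those hypotheses. If we only know that $X$ has no bounded harmonic forms in degrees $q\pm1$, then $X$ has a nonzero $L^2$ harmonic $q$-form if and only if some bounded harmonic $q$-form has no bounded primitive. This is the case whenever $b_q(M)\ne0$ (Theorem \ref{weak}).

In \S4 we sharpen the implication $b_q(M)\neq0\Rightarrow b_q^{(2)}\ne0$ to the equality
\[
b_q(M)=b_q^{(2)}
\]
when the deck group is torsion-free (Theorem \ref{betti}). This theorem, and no other, uses the $\ell^1$-Bass conjecture, proved for all groups in the recent preprint \cite{openai}.

Finally, one would like the absence of bounded harmonic forms in degrees $q\pm1$ to imply the conclusion of \cite{elr} with no proviso about primitives. This is true for deck groups of subexponential growth, but in \S5 we show that it is false in general.

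\section{Approximation on complete manifolds}

This section extends \cite[Theorem 2.1]{elr} in its original generality. We write $(\phi,\psi)=\int\langle\phi,\psi\rangle\,d\mu$, $\|\phi\|$ for the $L^2$ norm, and $r$ for the distance from a fixed point $o$. All integrals over $X$ are taken with respect to $\mu$. The summands of the orthogonal decomposition
\begin{equation}\label{kodaira}
L^2\Lambda^q=\mathcal H^q_2\oplus\overline{d\Cc\Lambda^{q-1}}\oplus\overline{\delta\Cc\Lambda^{q+1}}
\end{equation}
give the harmonic, exact and coexact parts of a form. We use completeness through the following standard fact. If $D$ is $d$, $\delta$ or $d+\delta$, and $\phi,D\phi\in L^2$, then $\phi$ is a limit of forms in $\Cc$ for the graph norm of $D$.

\bigskip
\noindent{\bf Definition:} Let $w$ be a positive continuous function on $X$. We say that $\RR^p$ {\it dominates $w$ at infinity} if there is a positive $C^2$ function $v$, defined outside a compact set, with $(\Delta+V_p)v\ge w$. For $p=-1$ and $p=n+1$ the condition is void.

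\begin{lemma}\label{primitive}
Suppose $\RR^p$ dominates $w$ at infinity. The coexact part of any $\phi\in\Cc\Lambda^{p-1}$ equals $\delta\beta$ for a smooth $p$-form $\beta$ with $\int w|\beta|<\infty$. Likewise, the exact part of any $\phi\in\Cc\Lambda^{p+1}$ equals $d\beta$ for such a $\beta$.
\end{lemma}

\begin{proof}
The second assertion is proved by interchanging $d$ and $\delta$, so we treat the first. We find $\beta$ in the Sobolev space used by Carron \cite{carron} for operators which are non-parabolic at infinity.

Let $v$ be defined on $U=X\setminus Y$, with $Y$ compact, and put $\EE(\beta)=\|d\beta\|^2+\|\delta\beta\|^2$. For $\beta\in\Cc\Lambda^p(U)$, the Weitzenb\"ock formula and Kato's inequality give
\begin{equation}\label{hardy}
\begin{split}
\EE(\beta)&\ge\int\big|\nabla|\beta|\big|^2+V_p|\beta|^2\\
&=\int v^2\Big|\nabla\frac{|\beta|}{v}\Big|^2+\frac{(\Delta+V_p)v}{v}|\beta|^2\ \ge\ \int\frac wv|\beta|^2 .
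\end{split}
\end{equation}
Choose $\rho\in\Cc(X)$ equal to $1$ near $Y$, and a relatively compact open set $\Omega$ containing its support. Let $W$ be the completion of $\Cc\Lambda^p$ for the norm $\|\beta\|_W^2=\EE(\beta)+\int_\Omega|\beta|^2$. We have $\EE((1-\rho)\beta)\le c\|\beta\|_W^2$. By (\ref{hardy}), the norm of $W$ therefore controls the $L^2$ norm on each compact set, and by ellipticity also the $H^1$ norm there. Thus $W\subset H^1_{\rm loc}$, and restriction $W\to L^2(\Omega)$ is compact. It follows that $d+\delta:W\to L^2$ has closed range.

If $\xi\in\Cc\Lambda^p$ has exact part $\xi'$, then $d\xi'=0$ and $\delta\xi'=\delta\xi$, so $\xi'\in W$. Hence the range contains $\delta\Cc\Lambda^p$, and so also its closure. We obtain $\beta\in W$ such that $d\beta=0$ and $\delta\beta$ is the coexact part of $\phi$. Then $\Delta\beta=d\phi$, so $\beta$ is smooth.

It remains to estimate $\beta'=(1-\rho)\beta$. This form lies in the $\EE$-completion of $\Cc\Lambda^p(U)$, and $f=\Delta\beta'$ has compact support in $U$. Exhaust $U$ by open sets $U_j\Subset U$, and let $\beta_j$ be the $\EE$-orthogonal projection of $\beta'$ onto $H^1_0(U_j)$. Then $\beta_j\to\beta'$ for $\EE$, and hence in $L^2_{\rm loc}(U)$. Moreover $\EE(\beta_j,\xi)=(f,\xi)$ for all $\xi\in H^1_0(U_j)$.

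Take $\xi=v\beta_j/m$, where $m=(|\beta_j|^2+t^2)^{1/2}$ and $t>0$. Pointwise,
\[
\langle\nabla\beta_j,\nabla\xi\rangle=\langle\nabla v,\nabla m\rangle+\frac vm\big(|\nabla\beta_j|^2-|\nabla m|^2\big)\ge\langle\nabla v,\nabla m\rangle .
\]
Since $m-t\in H_0^1(U_j)$, integration by parts yields
\[
\int_{U_j}(m-t)\Delta v+V_p\,v\,\frac{|\beta_j|^2}{m}\ \le\ \int v|f| .
\]
Letting $t\to0$ gives $\int w|\beta_j|\le\int v|f|$. By Fatou's lemma, $\int w|\beta'|<\infty$.
\end{proof}

\begin{theorem}\label{complete}
Let $0\le q\le n$, and suppose $\RR^{q-1}$ and $\RR^{q+1}$ dominate $w$ at infinity. Let $\psi$ be a harmonic $q$-form such that the metric $w^2(1+|\psi|)^{-2}g$ is complete. Then $\psi$ is a limit of $L^2$ harmonic $q$-forms, uniformly with all derivatives on compact sets. In particular, if $\mathcal H_2^q$ is finite dimensional, then $\psi\in L^2$.
\end{theorem}

\begin{proof}
Let $\phi\in\Cc\Lambda^q$ be orthogonal to $\mathcal H^q_2$. By (\ref{kodaira}) and Lemma \ref{primitive}, $\phi=d\alpha+\delta\beta$ with $\int w(|\alpha|+|\beta|)<\infty$. We now cut off $\psi$, as in \cite{bakry,elr}. Let $\ell$ be the distance from $o$ in the conformal metric. It is proper and locally Lipschitz, and $|\nabla\ell|\,|\psi|\le w$. With $\chi_j=\max(1-\ell/j,0)$,
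\[
|(\phi,\chi_j\psi)|=\big|-(\alpha,i_{\nabla\chi_j}\psi)+(\beta,d\chi_j\wedge\psi)\big|\le\frac1j\int w(|\alpha|+|\beta|).
\]
Hence $(\phi,\psi)=0$.

Next let $\tau$ be a compactly supported distributional $q$-form which annihilates $\mathcal H^q_2$. A properly supported parametrix gives $\tau=\Delta\tau'+\phi$, with $\tau'$ compactly supported and $\phi\in\Cc$. Since $\tau$ and $\phi$ agree on all harmonic forms, the first paragraph shows that $\tau$ annihilates $\psi$. The Hahn--Banach theorem in $C^\infty\Lambda^q$ finishes the proof.
\end{proof}

\begin{corollary}\label{ambrose}
A harmonic $q$-form $\psi$ satisfies the conclusions of Theorem \ref{complete} in each of the following cases:

(i) $G_{q\pm1}$ are locally bounded and $|\psi|\le c(1+r)$;

(ii) $\psi$ is bounded and $\RR^{q\pm1}\ge k(r)$ outside a compact set, where $k$ is positive and continuous on $[0,\infty)$ and $\int_0^\infty k=\infty$.
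\end{corollary}

\begin{proof}
For (ii), take $v=1$ and $w=k(r)$. For (i), we may assume that $X$ is noncompact. Let $p=q\pm1$, and let $H_j$ be $\Delta+V_p$ with Dirichlet conditions on the $j$th domain of a smooth exhaustion. By the Feynman--Kac formula, the functions $v_j=\int_0^\infty e^{-tH_j}1\,dt$ increase with $j$ and are at most $G_p/2$. Pairing with the ground state shows that $H_j>0$, so $(\Delta+V_p)v_j=1$. As $V_p$ is locally Lipschitz, Schauder estimates show that $v=\lim v_j$ is a positive $C^2$ solution of the same equation. So we can take $w=1$.
\end{proof}

Case (i) contains \cite[Theorem 2.1]{elr}. The next example shows that (ii) is sharp.

\bigskip
\noindent{\bf Example:} Let $q\ge2$, and let $k$ be positive, continuous, nonincreasing and integrable. Choose a smooth integrable function $\kappa(t)\ge k(|t|)$ on $\mathbb R$. On $X=\mathbb R\times S^q\times S^{q+2}$, with spheres of radius $a=k(0)^{-1/2}$, take $h=h(t)$ with $h'(t)=\frac12\int_t^\infty\kappa$. On forms of degrees $(l,i,j)$ in the three factors, the Weitzenb\"ock term is
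\[
l\,\kappa(t)+a^{-2}\big(i(q-i)+j(q+2-j)\big).
\]
If $l+i+j=q\pm1$, then either $l=1$ or the bracket is at least $1$. So $\RR^{q\pm1}\ge k(|t|)\ge k(r)$, for $o$ in the slice $t=0$. The volume form of $S^q$ is bounded and harmonic. But $\mu(X)=\infty$ and $H^{q-1}(S^q\times S^{q+2})=0$, so $\mathcal H^q_2=0$ by the K\"unneth formula.

\bigskip
\noindent{\bf Remark:} For $q=1$, our hypothesis in degree zero cannot be replaced by transience, although this is asserted in \cite[Theorem 2.2]{elr}. On $\mathbb R\times S^3$, take $h=0$ for $t\le0$ and $h=t$ for $t\ge1$. The diffusion is transient and does not explode, and $\RR^2\ge1$ if the sphere is small. The form $e^{-2h}dt$ is bounded and harmonic but not in $L^2$, and the K\"unneth formula gives $\mathcal H^1_2=0$.

\section{Harmonic forms on covers without curvature conditions}

From now on $X\to M$ is a connected regular cover of a compact manifold without boundary, $\Gamma$ is the deck group, and $g,h$ are lifted from $M$. Our aim is to replace the positivity of $\RR^{q\pm1}$ by the following property.

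\bigskip
\noindent{\bf Definition:} Let $D$ be one of $d$, $\delta$, $d+\delta$, restricted to $q$-forms, and let $D^*$ be its formal adjoint. Thus $D^*D$ is $\delta d$, $d\delta$ or $\Delta$. We call $D$ {\it Liouville in degree $q$} if every smooth $q$-form $u$ on $X$ with $D^*Du=0$ and $Du$ bounded satisfies $Du=0$.

\bigskip
\noindent{\bf Remarks:} (1) If $\Delta\omega=0$ has no nonzero bounded solutions in degrees $q\pm1$, then $d+\delta$ is Liouville in degree $q$. This covers the hypotheses of \cite{elr}. Indeed, by the Feynman--Kac formula for forms (see \cite{er}), a bounded $p$-form with $\Delta\omega=-\lambda\omega$ satisfies
\begin{equation}\label{fk}
|\omega(x)|\le\sup|\omega|\cdot\mathbb E_x\,e^{-\frac12\int_0^t(V_p(x_s)+\lambda)ds}\qquad(t>0).
\end{equation}
If $\lambda=0$ and $G_p$ is finite, the right side is integrable in $t$, so $\omega=0$.

(2) If there is no nonzero bounded harmonic form of degree $q+1$ (resp.\ $q-1$), then $d$ (resp.\ $\delta$) is Liouville in degree $q$.

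(3) Given smooth $q$-forms $u_1,u_2$, there is a smooth $u$ with $du=du_1$ and $\delta u=\delta u_2$. To see this, write $u_i=\Delta v_i$ modulo harmonic forms, and put $u=\delta dv_1+d\delta v_2$. The $v_i$ exist by Hodge theory if $X$ is compact. Otherwise $\Delta$ is onto on smooth forms, by Malgrange's theorem \cite{malgrange} and unique continuation \cite{aronszajn}. In particular, if $d+\delta$ is Liouville in degree $q$, then so are $d$ and $\delta$.

\bigskip
We shall invert $D$ in a Banach algebra of operators with summable kernels. Fix a relatively compact measurable fundamental domain $F$, and put $|\gamma|=r(\gamma o)$. For $\eps\ge0$, let $\LL^1_\eps$ and its dual $\LL^\infty_\eps$ be the spaces of forms with finite norms
\[
\|\phi\|_{1,\eps}=\sum_{\gamma\in\Gamma}e^{\eps|\gamma|}\|\phi\|_{L^2(\gamma F)},\qquad
\|\psi\|_{\infty,\eps}=\sup_{\gamma\in\Gamma}e^{-\eps|\gamma|}\|\psi\|_{L^2(\gamma F)} .
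\]
Then $\LL^1_\eps\subset L^2\subset\LL_\eps^\infty$, and $\Cc$ is dense in $\LL^1_\eps$ and weak$^*$ dense in $\LL^\infty_\eps$. Let $\AAA_\eps$ consist of the bounded $\Gamma$-equivariant operators $T$ on $L^2$ forms with
\[
\|T\|_\eps=\sum_\gamma e^{\eps|\gamma|}\,t(\gamma)<\infty,\qquad t(\gamma)=\|1_{\gamma F}T1_F\| .
\]
This is a unital Banach algebra, and $\|T^*\|_\eps=\|T\|_\eps$. The inequality
\begin{equation}\label{conv}
\|T\phi\|_{L^2(\gamma F)}\le\sum_\sigma t(\sigma^{-1}\gamma)\,\|\phi\|_{L^2(\sigma F)}
\end{equation}
shows that $\AAA_\eps$ acts on $\LL^1_\eps$. By duality, its action on $L^2$ extends to a weak$^*$ continuous action on $\LL^\infty_\eps$.

Following Atiyah \cite{atiyah}, call an equivariant pseudodifferential operator {\it almost local} if its kernel is supported within a bounded distance of the diagonal. Such operators preserve $\Cc$, and also the space $C_b^\infty$ of forms with all covariant derivatives bounded. Those of order at most zero belong to every $\AAA_\eps$. If $T$ is almost local and smoothing, there are constants $a$ and $c_k$ with
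\begin{equation}\label{smooth}
\|T\phi\|_{C^k(\gamma F)}\le c_k\sum_{|\sigma|\le a}\|\phi\|_{L^2(\gamma\sigma F)} .
\end{equation}
Lifting a parametrix from $M$, we fix an almost local, degree preserving operator $Q$ of order $-2$ such that
\[
C=1-\Delta Q
\]
is smoothing. If $\Delta\omega=0$, then $\omega=C^*\omega$. So by (\ref{smooth}), every solution of $\Delta\omega=0$ in $\LL^\infty_0$ belongs to $C_b^\infty$.

For $\xi,\eta\in\LL^1_\eps$, define $\Theta_{\xi,\eta}\psi=\sum_\gamma(\psi,\gamma\eta)\,\gamma\xi$. The block $1_{\gamma F}\Theta_{\xi,\eta}1_F$ has norm at most $\sum_\sigma\|\xi\|_{L^2(\sigma^{-1}\gamma F)}\|\eta\|_{L^2(\sigma^{-1}F)}$, whence
\begin{equation}\label{theta}
\|\Theta_{\xi,\eta}\|_\eps\le\|\xi\|_{1,\eps}\|\eta\|_{1,\eps}.
\end{equation}
If $\xi,\eta\in\Cc$, then $\Theta_{\xi,\eta}$ is almost local and smoothing.

\begin{lemma}\label{rank}
Every almost local smoothing operator $T$ is a limit in $\AAA_\eps$ of finite sums $\sum_i\Theta_{\xi_i,\eta_i}$ with $\xi_i,\eta_i\in\Cc$.
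\end{lemma}

\begin{proof}
Only finitely many blocks $1_{\gamma F}T1_F$ are nonzero. Each is compact, and so is a limit of finite rank operators. The equivariant operator having a single block, of rank one, is $\Theta_{\xi,\eta}$ with $\xi\in L^2(\gamma F)$ and $\eta\in L^2(F)$. Now use (\ref{theta}) and the density of $\Cc$.
\end{proof}

The next lemma is the key step. It passes from uniqueness of bounded solutions to solvability with summable kernels, a principle familiar from Wiener's lemma and from Favard's condition (see \cite{favard}).

\begin{lemma}\label{split}
Suppose $D$ is Liouville in degree $q$. For all small $\eps>0$ there are $K,B\in\AAA_\eps$ with the following properties, derivatives being taken in the sense of distributions.

(i) $DBu=Du$ and $B^*u=D^*K^*u$ for all $q$-forms $u\in\LL^\infty_\eps$.

(ii) If $u,Du\in\LL^\infty_\eps$, then $Bu=KDu$.

(iii) If $\alpha,D^*\alpha\in\LL^\infty_\eps$, then $D^*K^*D^*\alpha=D^*\alpha$.

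(iv) $K$ and $K^*$ preserve $C_b^\infty$, and take $\Cc$ to smooth forms $\phi$ such that $\sum_\gamma\sup_{\gamma F}|\phi|<\infty$.
\end{lemma}

\begin{proof}
Let $E$ be the target bundle of $D$, namely $\Lambda^{q+1}$, $\Lambda^{q-1}$ or their sum. Put $Z=\{z\in\Cc(E):D^*z=0\}$. We claim that
\begin{equation}\label{dense}
D(\Cc\Lambda^q)+Z\quad\hbox{is dense in}\quad\LL^1_0(E).
\end{equation}
Suppose $\omega\in\LL_0^\infty(E)$ annihilates this space, and let $\omega_\pm$ be its components of degree $q\pm1$. Then $D^*\omega=0$. Also $\omega_+$ is orthogonal to all compactly supported coclosed forms, and $\omega_-$ to all compactly supported closed forms. In particular $d\omega_+=0$ and $\delta\omega_-=0$. Hence $(d+\delta)\omega=0$, and $\omega$ is smooth and bounded. By Poincar\'e duality, twisted by the orientation bundle if necessary, $\omega_+=du_1$ and $\omega_-=\delta u_2$ for smooth forms $u_1,u_2$. By Remark (3), $\omega=Du$ for a smooth $u$. The Liouville property gives $\omega=0$, and (\ref{dense}) follows from the Hahn--Banach theorem.

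In all three cases $D^*DD^*=D^*\Delta$ on sections of $E$. Therefore, on $E$,
\begin{equation}\label{param}
D^*(1-C-DD^*Q)=0 .
\end{equation}
By Lemma \ref{rank}, (\ref{dense}) and (\ref{theta}), there are finitely many $v_i\in\Cc\Lambda^q$, $z_i\in Z$ and $\eta_i\in\Cc(E)$ such that the operator
\[
S=C-\sum_i\Theta_{Dv_i+z_i,\,\eta_i}
\]
on $E$ has $\|S\|_0<1/2$. This operator is almost local and smoothing. Since it has finitely many nonzero blocks, $\|S\|_\eps<1$ for all small $\eps>0$. The operator $A=D^*Q+\sum_i\Theta_{v_i,\eta_i}$ is almost local of order $-1$, and
\[
1-S-DA=1-C-DD^*Q+\sum_i\Theta_{z_i,\eta_i}.
\]
So (\ref{param}) gives $D^*(1-S-DA)=0$. Define three elements of $\AAA_\eps$ by
\[
K=A(1-S)^{-1},\qquad P=(DA)(1-S)^{-1},\qquad B=AD+K(SD).
\]
For $f\in L^2(E)$ we have $Pf=DKf$ with $Kf\in L^2$, so $Pf\in\overline{D\Cc}$ by completeness. We also have $D^*(f-Pf)=0$. Thus $P$ is the orthogonal projection onto $\overline{D\Cc}$, and in particular $P^*=P$.

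The identity $K=A+KS$ gives (ii). Its adjoint $K^*=A^*+S^*K^*$ gives the second half of (i). For $u\in\Cc$ we have $DBu=PDu=Du$, and weak$^*$ continuity extends this to $\LL^\infty_\eps$. For $\alpha$ as in (iii),
\[
K^*D^*\alpha=(1-S^*)^{-1}(DA)^*\alpha=P^*\alpha=P\alpha ,
\]
and $D^*P\alpha=D^*\alpha$, again by weak$^*$ continuity. Finally, (iv) follows from (\ref{smooth}) and the formulas $K=A+AS(1-S)^{-1}$ and $K^*=A^*+S^*K^*$, whose terms all lie in $\AAA_0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $0\le q\le n$, and suppose $d+\delta$ is Liouville in degree $q$. Then there are $\eps>0$, forms $\eta_1,\dots,\eta_N\in\Cc\Lambda^q$, and harmonic $q$-forms $\theta_1,\dots,\theta_N$ with $e^{\eps r}|\theta_i|$ bounded and integrable, such that
\begin{equation}\label{expansion}
\psi=\sum_{i=1}^N\sum_{\gamma\in\Gamma}(\psi,\gamma\eta_i)\,\gamma\theta_i
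\end{equation}
for every harmonic $q$-form $\psi$ with $|\psi|=O(e^{\eps r})$. The series converges absolutely, with all derivatives, on compact sets. In particular, $X$ has a nonzero bounded harmonic $q$-form if and only if it has a nonzero $L^2$ harmonic $q$-form.
\end{theorem}

\begin{proof}
Apply Lemma \ref{split} to $D=d+\delta$, and put $\Pi=1-B$ on $q$-forms. By (i), $\Pi$ takes $\LL^\infty_\eps$ to harmonic forms. By (ii), it fixes every harmonic form in $\LL^\infty_\eps$. Use Lemma \ref{rank} to choose $\Theta=\sum_{i=1}^N\Theta_{\xi_i,\eta_i}$ such that
\[
T=\Pi(C^*-\Theta)\quad\hbox{has}\quad\|T\|_\eps<1 .
\]
Set $\theta_i=(1-T)^{-1}\Pi\xi_i\in\LL^1_\eps$. Since $\theta_i=T\theta_i+\Pi\xi_i$ lies in the range of $\Pi$, it is harmonic. Hence $\theta_i=C^*\theta_i$, and (\ref{smooth}) gives
\begin{equation}\label{decay}
\sum_\gamma e^{\eps|\gamma|}\|\theta_i\|_{C^k(\gamma F)}<\infty\qquad\hbox{for all }k .
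\end{equation}
So $e^{\eps r}|\theta_i|$ is bounded and integrable, and $\theta_i\in L^2$.

If $\psi\in\LL^\infty_\eps$ is harmonic, then $\psi=\Pi C^*\psi=T\psi+\Pi\Theta\psi$. Thus $\psi=(1-T)^{-1}\Pi\Theta\psi$. This is (\ref{expansion}), because $(1-T)^{-1}\Pi$ is equivariant and weak$^*$ continuous. The coefficients are $O(e^{\eps|\gamma|})$, so (\ref{decay}) gives the stated convergence. If $\psi\ne0$, then some $\theta_i\ne0$. Conversely, an $L^2$ harmonic form lies in $\LL_0^\infty$ and is therefore bounded.
\end{proof}

\noindent{\bf Remark:} If $\psi$ is lifted from $M$, the coefficients in (\ref{expansion}) do not depend on $\gamma$. So every harmonic $q$-form on $M$ is the Poincar\'e series $\sum_\gamma\gamma\theta$ of an integrable harmonic form on $X$. For holomorphic sections of high powers of a positive line bundle, compare \cite{ilmm}. For $q=0$ and $\psi=1$, the theorem says that a noncompact $X$ carries a nonconstant Lipschitz solution of $\Delta u=0$.

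\bigskip
We next assume only that $d$ and $\delta$ are Liouville separately.

\begin{theorem}\label{weak}
Suppose $d$ and $\delta$ are Liouville in degree $q$, as is the case if $X$ has no nonzero bounded harmonic forms in degrees $q\pm1$.

(i) $\mathcal H^q_2\ne0$ if and only if some bounded harmonic $q$-form is not the differential of a bounded form.

(ii) If $H^q(M;\mathbb R)\ne0$, then $\mathcal H^q_2\neq0$.

(iii) If $\Gamma$ has subexponential growth, then $d+\delta$ is Liouville in degree $q$, and so Theorem \ref{main} applies.
\end{theorem}

\begin{proof}
Let $K_d,B_d$ and $K_\delta,B_\delta$ be given by Lemma \ref{split}, with a common $\eps$. Put $L=K_\delta^*$. Parts (i) and (iii) of that lemma give $dL=B_\delta^*$ and
\begin{equation}\label{dL}
dL\,d\alpha=d\alpha\qquad\hbox{whenever }\alpha,d\alpha\in\LL^\infty_\eps .
\end{equation}

(i) Suppose $\mathcal H_2^q=0$. For $\phi\in L^2\Lambda^q$, the form $(1-B_d)\phi$ is closed, so it lies in $\overline{d\Cc}$. By (\ref{dL}), $B_\delta^*$ is the identity on this space. Hence $(1-B_\delta^*)(1-B_d)=0$ on $L^2$, and therefore on $\LL^\infty_\eps$. A bounded harmonic $\psi$ has $B_d\psi=K_d\,d\psi=0$, so $\psi=dL\psi$. Since $\psi\in C_b^\infty$, the primitive $L\psi$ is smooth and bounded.

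Conversely, any $\theta\in\mathcal H^q_2$ is bounded. If it has a bounded primitive, then $\theta=dL\theta$ by (\ref{dL}), with $L\theta\in L^2$. Then $\theta\in\overline{d\Cc}$, so $\theta=0$.

(ii) Suppose $\mathcal H^q_2=0$, and let $\psi$ be the lift of a harmonic form on $M$. As above $\psi=dL\psi$, and $L\psi$ is $\Gamma$-invariant. So the form on $M$ is exact, and hence zero.

(iii) Let $\Delta u=0$, with $du$ and $\delta u$ bounded. These two forms lie in $C_b^\infty$, so $\psi=d\delta u=-\delta du$ is bounded and harmonic. By (\ref{dL}), $\psi=d\alpha$ with $\alpha=L\psi\in C_b^\infty$. The growth assumption makes $e^{-sr}$ integrable for every $s>0$. For $0<s\le\eps$, (\ref{conv}) and Young's inequality give $\|e^{-sr}\alpha\|\le c\|e^{-sr}\psi\|$, with $c$ independent of $s$. Integrating by parts,
\[
\|e^{-sr}\psi\|^2=(d\alpha,e^{-2sr}\psi)=2s\,(dr\wedge\alpha,e^{-2sr}\psi)\le2sc\,\|e^{-sr}\psi\|^2 .
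\]
For small $s$ this forces $\psi=0$. Thus $\delta du=0$ and $d\delta u=0$, and the hypothesis gives $du=0$ and $\delta u=0$.
\end{proof}

\noindent{\bf Example:} Let $N^n$ be closed, connected and oriented, let $M=N\#(S^1\times S^{n-1})$, and let $X$ be the infinite cyclic cover given by the handle. For $2\le q\le n-2$, Theorem \ref{main} applies to {\it every} metric and weight on $M$. If $b_{q+1}(N)\ne0$, then by (\ref{fk}) none of them satisfies the hypotheses of \cite{elr}.

By Theorem \ref{weak}(iii), it suffices to check that $d$ and $\delta$ are Liouville. The map $\phi\mapsto e^{2h}{*\phi}$ reduces $\delta$ to $d$, with $q,h$ replaced by $n-q,-h$. So let $\omega=du$ be bounded and coclosed. The manifold $X$ is a chain of punctured copies of $N$, joined by isometric necks $A_j\cong S^{n-1}\times[0,1]$. Let $I_j$ be the integral of $|\omega|^2$ over the region from $A_{-j}$ to $A_j$ inclusive. Let $\chi$ equal $1$ between these two necks and fall to $0$ inside them, with gradient bounded independently of $j$. Then
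\[
I_{j-1}\le(\chi\,du,\omega)=-(d\chi\wedge u,\omega).
\]
The right side is unchanged if an exact form is added to $u$ on either neck. Since $H^q(A_j)=0$, we may replace $u$ there by a primitive of $\omega$ with $L^2$ norm at most $c\|\omega\|_{L^2(A_{\pm j})}$. Hence $I_{j-1}\le c'(I_j-I_{j-1})$, so $I_j$ grows exponentially unless $\omega=0$. But $I_j=O(j)$.

\section{Betti numbers and $L^2$ Betti numbers}

Here we make Theorem \ref{weak}(ii) quantitative. Let $b_j^{(2)}$ be the von Neumann dimension of $\mathcal H^j_2$. For a finite dimensional unitary representation $\rho$ of $\Gamma$, let $b_j(M;\rho)$ be the twisted Betti number. For a square matrix $f$ over $\ell^1\Gamma$ and a conjugacy class $\kappa$, put
\[
\tau_\kappa(f)=\sum_{\gamma\in\kappa}\sum_if_{ii}(\gamma).
\]
The idempotent in the next lemma is an $\ell^1$ relative of the higher Kazhdan projections of \cite{lnp}.

\begin{lemma}\label{trace}
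Suppose $d$ is Liouville in degree $p$, or $\delta$ is Liouville in degree $p+1$. Then there is an idempotent matrix $f$ over $\ell^1\Gamma$ such that, for every $\rho$,
\begin{equation}\label{character}
\sum_{j=0}^p(-1)^{p-j}\big(b_j(M;\rho)-\dim\rho\cdot b^{(2)}_j\big)=-\sum_{\kappa\ne\{1\}}\tau_\kappa(f)\,{\rm tr}\,\rho(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Take $L=K$ from Lemma \ref{split} in the first case, and $L=K^*$ in the second. Either way, $dL\,d\phi=d\phi$ for $\phi\in\Cc\Lambda^p$.

Lift a smooth triangulation of $M$ to $X$. Let $\partial$ be the simplicial coboundary on $p$-cochains, and let $I$ denote integration of forms over simplices. Whitney's construction \cite[IV.27]{whitney}, with a smooth partition of unity, gives an equivariant map $J$ from finitely supported cochains to $\Cc$ such that $IJ=1$ and $dJ=J\partial$. By Lemma \ref{split}(iv), the equivariant map $k=ILJ$ takes finitely supported cochains to summable ones. It is thus a matrix over $\ell^1\Gamma$, and
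\[
\partial k\partial=I\,dL\,dJ=I\,dJ=\partial .
\]
So $f=k\partial$ is idempotent, and it has the same kernel as $\partial$ in every unitary representation. The rank of $\partial$ with coefficients in $\rho$ is therefore ${\rm tr}\,\rho(f)=\sum_\kappa\tau_\kappa(f)\,{\rm tr}\,\rho(\kappa)$. Its von Neumann rank on $\ell^2$ cochains is $\tau_{\{1\}}(f)$.

If $M$ has $c_j$ simplices of dimension $j$, then
\[
\sum_{j=0}^p(-1)^{p-j}b_j(M;\rho)=\dim\rho\sum_{j=0}^p(-1)^{p-j}c_j-{\rm rank}_\rho\,\partial .
\]
The same formula holds for the $b_j^{(2)}$, with $1$ in place of $\dim\rho$ and with the von Neumann rank, since these numbers can be computed simplicially \cite{dodziuk}. Subtracting gives (\ref{character}).
\end{proof}

We now use the $\ell^1$-Bass theorem \cite{openai}: {\it for any discrete group $\Gamma$ and any idempotent matrix $f$ over $\ell^1\Gamma$, the classes $\kappa$ with $\tau_\kappa(f)\ne0$ are finite in number and consist of elements of finite order.} It was proved earlier in \cite{bcm} for groups satisfying the Bost conjecture, which include the amenable groups.

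\begin{theorem}\label{betti}
(i) Suppose $d$ and $\delta$ are Liouville in degree $q$. There is a finite set $\Sigma\subset\Gamma$ of nontrivial elements of finite order such that
\[
b_q(M;\rho)=\dim\rho\cdot b_q^{(2)}
\]
whenever ${\rm tr}\,\rho$ vanishes on $\Sigma$. In particular, $b_q(M)=b_q^{(2)}$ if $\Gamma$ is torsion-free.

(ii) Suppose $\Gamma$ is torsion-free and $X$ has no nonzero bounded harmonic form in a single degree $p$, for instance because $\RR^p>0$. Then
\[
\sum_{j=0}^{p}(-1)^jb_j(M)=\sum_{j=0}^{p}(-1)^jb_j^{(2)} .
\]
\end{theorem}

\begin{proof}
For $p=-1$ and $p=n$, (\ref{character}) holds with $f=0$. For (i), add the identities (\ref{character}) for $p=q-1$ and $p=q$. Let $\Sigma$ consist of representatives of the nontrivial classes on which either idempotent has nonzero trace. For (ii), $\delta$ is Liouville in degree $p+1$, and the right side of (\ref{character}) vanishes.
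\end{proof}

\noindent{\bf Remarks:} (1) Suppose in (i) that $\Gamma_1\supset\Gamma_2\supset\cdots$ are normal subgroups of finite index with trivial intersection. The regular representations of the groups $\Gamma/\Gamma_i$ give $b_q(X/\Gamma_i)=[\Gamma:\Gamma_i]\,b_q^{(2)}$ for all large $i$. In particular $b_q^{(2)}$ is then rational.

(2) Torsion cannot be ignored. For $q\ge2$, the manifold $S^q\times\mathbb{RP}^{q+2}$ has $\RR^{q\pm1}>0$ and $b_q=1$, while $b_q^{(2)}=1/2$ for its universal cover.

\section{Remarks on the Liouville hypothesis}

It is natural to hope that, if $X$ has no bounded harmonic forms in degrees $q\pm1$, then any nonzero bounded harmonic $q$-form forces $\mathcal H_2^q\ne0$. We show that this fails. So the hypothesis of Theorem \ref{main} cannot be weakened to that of Theorem \ref{weak}, and the condition on primitives in Theorem \ref{weak}(i) is needed.

\begin{proposition}\label{counter}
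Let $q\ge5$, and let $N$ be a closed hyperbolic $3$-manifold. There is a product metric on $N\times S^{2q+1}$, with $h=0$, whose universal cover has a nonzero bounded harmonic $q$-form, but no nonzero $L^2$ harmonic $q$-form and no nonzero bounded harmonic form of degree $q\pm1$.
\end{proposition}

\begin{proof}
On a closed connected orientable manifold of dimension $2k+3$, the first eigenvalues $\lambda_j$ of the Laplacian on coexact $j$-forms, $1\le j\le k$, can be given arbitrary positive values simultaneously. This is a special case of the main theorem of Jammes \cite{jammes}. Taking $k=q-1$, choose a metric on $S^{2q+1}$ with
\[
\lambda_{q-2}=1,\qquad\lambda_{q-3}=\lambda_{q-1}=3 .
\]
The universal cover is $X=\mathbb H^3\times S^{2q+1}$.

Write the hyperbolic metric as $dt^2+e^{2t}(dx^2+dy^2)$. The unit forms $a_1=e^tdx$ and $a_2=e^tdy$ satisfy $*da_1=a_2$ and $*da_2=-a_1$. So $a_1$ is coclosed, $da_1$ is bounded, and $\Delta a_1=-a_1$. Let $\alpha_1$ be a nonzero coexact $(q-2)$-form on the sphere with $\Delta\alpha_1=\alpha_1$. Then $a_1\wedge\alpha_1$ is coclosed and is annihilated by $\Delta$. Hence $d(a_1\wedge\alpha_1)$ is a nonzero bounded harmonic $q$-form.

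Now let $\omega$ be a harmonic $p$-form on $X$, with $|p-q|\le1$. Expand it in an orthonormal basis of eigenforms of the sphere, the coefficients being forms on $\mathbb H^3$. The constant function and the volume form do not occur, since $3<p<2q+1$. The rest of the basis can be chosen to consist of pairs $\alpha$, $d\alpha/s$, where $\alpha$ is a coexact $j$-form with eigenvalue $s^2>0$. Write the corresponding part of $\omega$ as $a\wedge d\alpha/s+b\wedge\alpha$, so that $\deg a=p-j-1$ and $\deg b=p-j$. The equations $d\omega=\delta\omega=0$ give
\[
da=\pm sb,\qquad\delta b=\mp sa,\qquad\Delta a=-s^2a,\qquad\Delta b=-s^2b .
\]
If $\omega\in L^2$, then $a,b\in L^2$, and they vanish because $\Delta$ is essentially self-adjoint and nonnegative. Thus $\mathcal H_2^q=0$.

Suppose instead that $\omega$ is bounded and $p=q\pm1$. Then $a$ and $b$ are bounded, and each vanishes if the other does. On $\mathbb H^3$ we have $V_0=V_3=0$ and $V_1=-2$. If $\deg a\ne1$, then $\deg a\le0$ or $\deg b\ge3$, and (\ref{fk}) shows that $a$ or $b$ is zero. If $\deg a=1$, then $j$ is $q-3$ or $q-1$. So $V_1+s^2\ge1$, and (\ref{fk}) gives $a=0$. Hence $\omega=0$.
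\end{proof}

There is no such example with $q\le2$. For $q=1$, the constants are bounded harmonic $0$-forms. For $q=0$ and $q=2$, the absence of bounded harmonic $1$-forms makes $X$ compact, by Theorem \ref{main} in degree zero. We do not know whether there are examples with $q=3$ or $q=4$.

\end{document}
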